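\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\bJ{{\mathbf J}}
\def\re{{\rm Re}\,}
\def\diff{{{\rm Diff}^+(S^1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Equivalence of highest weight representations of $\diff$ away from finitely many points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_F\subset\diff$ be the pointwise stabilizer of a finite nonempty set $F\subset S^1$. We show that the highest weight representations $U_{c,h}$ and $U_{\tilde c,\tilde h}$ have equivalent restrictions to $G_F$ if and only if $c=\tilde c$ and either $h=\tilde h$, or $c>1$ and $h,\tilde h>0$, or $c>1$ and $|F|\geq5$. In particular, for $c>1$ and positive weights, the unitary in Weiner's local equivalence theorem can be chosen to be the same for all intervals avoiding a given point. This settles a problem posed by Weiner in 2008. We also obtain that for $c>1$ every sector of the Virasoro net other than the vacuum has infinite statistical dimension, and that the dual net is the U(1) current net.
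\end{abstract}

\section{Introduction}

Each admissible pair $(c,h)$ of central charge and highest weight gives an irreducible projective unitary representation $U_{c,h}$ of $\diff$. Different pairs give inequivalent representations, but the weight cannot be detected inside a proper interval $I\Subset S^1$. Indeed, Weiner \cite{W2} proved that there is always a unitary $W_I$ with $W_IU_{c,h}(\gamma)W_I^*=U_{c,\tilde h}(\gamma)$ for all $\gamma$ localized in $I$. His theorem completed earlier results coming from the coset construction, from the work of Buchholz and Schulz-Mirbach \cite{BS}, and from tensor products; see \cite[Section 2.4]{Carpi}.

The unitary $W_I$ depends on $I$, and the theorem says nothing about what happens as $I$ grows to fill the circle. We therefore consider, for a finite nonempty set $F\subset S^1$, the group
\[
G_F=\{\gamma\in\diff\mid \gamma(p)=p\ \text{for all}\ p\in F\}.
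\]
For $F=\{p\}$ this is a maximal subgroup of $\diff$. An equivalence on it is a single unitary which serves as $W_I$ for all intervals avoiding $p$.

The problem of classifying the restrictions to $G_F$ was posed in \cite{W1}. It is shown there that $c$ can always be recovered, that $h$ can be recovered if $c\leq1$, and that the restriction is irreducible if $|F|=1$, or if $h=0$ and $|F|\leq3$. The same paper gives one family of equivalences for $|F|=1$, namely $h=\frac c{32}$, $\tilde h=\frac c{32}+\frac12$ with $c>2$. It also raises the possibility that for $c>1$ all positive weights become equivalent. The one-point stabilizer was studied further by Tanimoto \cite{T1}. We know of no later progress on the classification.

Here the problem is solved completely (Theorem \ref{main}). \emph{The restrictions of $U_{c,h}$ and $U_{\tilde c,\tilde h}$ to $G_F$ are equivalent if and only if $c=\tilde c$ and}
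\[
h=\tilde h,\qquad\text{or}\qquad c>1\ \text{and}\ h,\tilde h>0,\qquad\text{or}\qquad c>1\ \text{and}\ |F|\geq5.
\]
So for $c>1$, removing one point erases the difference between any two positive weights, and exactly five points are needed to erase the difference from the vacuum.

There are two consequences for the Virasoro nets with $c>1$. First, every sector with $h>0$ has infinite statistical dimension. This was expected by Rehren \cite{Rehren}. Carpi \cite{Carpi} proved it for $h\geq\frac{c-1}{24}$ and $c$ in a set containing $[2,\infty)$. Second, the dual net is the U(1) current net. In particular it is diffeomorphism covariant, which answers a question recorded in \cite[Section 3.2]{T2}.

Like \cite{BS,W2}, we realize the Virasoro algebra by means of a current. The main tool is the reflection operator between the two Fock modules of a given weight, known from Liouville theory \cite{ZZ,Teschner}. We observe that it is a contraction in a half-plane of the momentum. At one point of this half-plane it is inverse to a screening operator, and there M\"obius invariance yields a decay estimate. Harnack's inequality spreads the estimate over the half-plane. It follows that the highest weight state on the punctured circle is norm continuous in $h>0$. The same estimate allows us to compare the currents attached by \cite{BS} to different points of the circle, and this settles the case $h=0$. A guide throughout was that an intertwiner for $G_{\{p\}}$ is formally a primary field of weight zero at $p$. For $c>25$, Teschner \cite{Teschner} describes such fields by complex powers of a screening charge.

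\section{Preliminaries}

We follow the conventions of \cite{W2}. The unitary highest weight module is $V_{c,h}$, its completion is $\cH_{c,h}$, and $\Psi$ is the normalized highest weight vector. For real smooth $f$, the operator $T_{c,h}(f)=\sum\hat f_nL_n$ is self-adjoint with core $V_{c,h}$, and $e^{iT_{c,h}(f)}$ represents ${\rm Exp}(f)$. A prime on a function on $S^1$ denotes the derivative in the angle $\theta$. Scalar products are antilinear in the first variable.

A bounded operator $B:\cH_{c,h}\to\cH_{\tilde c,\tilde h}$ will be called an \emph{$F$-intertwiner} if $Be^{iT_{c,h}(f)}=e^{iT_{\tilde c,\tilde h}(f)}B$ for all real smooth $f$ with support in $S^1\setminus F$. The three lemmas of this section are elementary, and they largely follow \cite{W1}.

\begin{lemma}\label{inter}
An $F$-intertwiner satisfies
\begin{equation}\label{weak}
\langle T_{\tilde c,\tilde h}(\bar f)u',Bu\rangle=\langle u',BT_{c,h}(f)u\rangle
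\qquad(u\in V_{c,h},\ u'\in V_{\tilde c,\tilde h})
\end{equation}
for every smooth $f$ vanishing on $F$. A unitary is an $F$-intertwiner if and only if it is an equivalence of the restrictions to $G_F$, and then $c=\tilde c$. The commutant of $U_{c,h}(G_F)$ consists of the $F$-intertwiners of $\cH_{c,h}$ with itself.
\end{lemma}
\begin{proof}
For homogeneous $u$, the vectors $L_{-n}u$ are orthogonal and have norm $O(n^{3/2})$. So both sides of (\ref{weak}) are continuous in $f$ for the Sobolev norm $H^{3/2}$. The only distributions in $H^{-3/2}$ supported in $F$ are combinations of point masses. Hence the functions supported off $F$ are $H^{3/2}$-dense among those vanishing on $F$, and (\ref{weak}) follows.

By the core property, $B$ then intertwines $e^{iT(f)}$ for all real $f$ vanishing on $F$. Every $\gamma\in G_F$ is the time-one map of a time-dependent vector field vanishing on $F$. Replacing this field by ones that are piecewise constant in time shows that the exponentials generate a dense subgroup of $G_F$. This gives the passage to the group. Conversely, \cite[Lemma 2.1]{W2} states that a unitary equivalence on the diffeomorphisms localized in an interval intertwines the $T(f)$ supported there, and forces $c=\tilde c$.
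\end{proof}

\begin{lemma}\label{unique}
Let $p\in S^1$ and $K_n=L_n-p^nL_0$. Consider a sesquilinear form (or, if $p=1$, a bilinear form) between two highest weight modules, such that $B(K_{-n}u',u)=B(u',K_nu)$ for all $n\in\ZZ$. Then $B$ is determined by its value on the highest weight vectors. In particular, $U_{c,h}$ is irreducible on $G_{\{p\}}$.
\end{lemma}
\begin{proof}
A highest weight vector is an eigenvector of all $K_n$ with $n>0$. By induction on the level, it generates the module under the $K_n$ with $n<0$.
\end{proof}

\begin{lemma}\label{four}
The commutant of $U_{c,0}(G_F)$ is trivial if $|F|=3$ and abelian if $|F|=4$.
\end{lemma}
\begin{proof}
Sets of the same cardinality are conjugate under $\diff$, so take $F=\{z\mid z^n=-1\}$ with $n=3$ or $4$. Let $\Theta$ be the conjugation which fixes $\Psi$ and commutes with all $L_j$. If $B$ is in the commutant, then by (\ref{weak}) the functional $u'\otimes u\mapsto\langle\Theta u',Bu\rangle$ vanishes on the ranges of the operators
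\[
X_j+X_{j+n},\qquad X_j=L_{-j}\otimes1-1\otimes L_j\qquad(j\in\ZZ).
\]
Filter $V_{c,0}\otimes V_{c,0}$ by the number of Virasoro generators applied to $\Psi\otimes\Psi$. The associated graded space is a quotient of the polynomial ring in $y_j=L_{-j}\otimes1$ and $y'_j=1\otimes L_{-j}$, where $j\geq2$. On it, $X_j$ acts as $y_j$ for $j\geq2$, as $0$ for $|j|\leq1$, and as $-y'_{-j}$ for $j\leq-2$.

For $n=3$ the relations kill all generators, so $B$ is determined by $\langle\Psi,B\Psi\rangle$. For $n=4$ they leave the single generator $y_2=y_2'$, which is invariant under the flip of the two factors. The flip also preserves the set of relations. By induction on the degree, the antisymmetric part of our functional vanishes. Thus the antihomomorphism $B\mapsto\Theta B^*\Theta$ is the identity on the commutant, which is therefore abelian.
\end{proof}

We shall twice use the two-constants theorem in the following form. Let $K$ be a compact subset of a domain $D\subset\CC$ and let $K_0\subset D$ be a closed disc. Then there are a compact $K_1\subset D$ and $\vartheta\in(0,1)$ such that every holomorphic $\varphi$ on $D$ satisfies
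\begin{equation}\label{two}
\sup_K|\varphi|\leq\big(\sup_{K_0}|\varphi|\big)^\vartheta\big(\sup_{K_1}|\varphi|\big)^{1-\vartheta}.
\end{equation}

\section{Realizations using currents and the reflection operator}

From here until the final theorem, $c=1+12\kappa^2$ with $\kappa>0$. We realize the vacuum representation of the current on $\cP=\CC[x_1,x_2,\dots]$, with $\Omega=1$, $J_0=0$ and
\[
J_{-n}=ix_n,\qquad J_n=-ix_n^*,\qquad x_n^*=n\,\partial/\partial x_n\qquad(n>0).
\]
Let $\cF$ be the Hilbert space completion of $\cP$, and let $N=\sum x_nx_n^*$ be the level operator. Let $(\cdot,\cdot)$ be the bilinear form which agrees with the scalar product on real polynomials. For $\mu\in\CC$ put $\Delta(\mu)=\frac12\mu(2\kappa-\mu)$, $L_0^\mu=N+\Delta(\mu)$, and for $n>0$
\begin{equation}\label{Lmu}
L_n^\mu=(\kappa(n+1)-\mu)x_n^*+\sum_{k>0}x_kx_{k+n}^*-\frac12\sum_{0<k<n}x_k^*x_{n-k}^*,\qquad
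L_{-n}^\mu=(L_n^{2\kappa-\mu})^t .
\end{equation}
Here $t$ is the transpose for $(\cdot,\cdot)$. These are the operators $\tilde L^{\alpha,\kappa}_n$ of \cite[Section 3]{W2} with $\alpha=i(\kappa-\mu)$. They make $\cP$ a Virasoro module $\cP_\mu$ of central charge $c$, which is unitary when $\re\mu=\kappa$.

The next lemma is a known part of the structure theory of Fock modules \cite{FF}. We give a short proof based on the Calogero--Sutherland operator $\sum x_kL_k$; cf.\ \cite{AMOS}.

\begin{lemma}\label{cyc}
If $\re\mu>0$, then $\Omega$ generates $\cP_\mu$, so that $\cP_\mu$ is a Verma module. The module $\cP_0$ is generated under the $L_{-k}$, $k>0$, by $\Omega$ and $x_1$.
\end{lemma}
\begin{proof}
Suppose that the ranges of the $L_{-k}^\mu$, $k>0$, do not span the level $n>0$. Then some $v\neq0$ of level $n$ is killed by all $L_k^{2\kappa-\mu}$, $k>0$. With $C=\sum_{k,l>0}x_kx_lx_{k+l}^*$ we get
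\[
0=\sum_{k>0}x_kL_k^{2\kappa-\mu}v=\Big(\sum_{k>0}(\kappa(k-1)+\mu)x_kx_k^*+C-\tfrac12C^*\Big)v.
\]
The substitution $x_k\mapsto x_k/\sqrt2$ takes $v$ to a vector $v'$. It turns $C-\frac12C^*$ into the skew-Hermitian operator $(C-C^*)/\sqrt2$. Hence
\[
\sum_{k>0}(\kappa(k-1)+\re\mu)\|x_k^*v'\|^2=0.
\]
This is impossible if $\re\mu>0$. If $\mu=0$, it makes $v$ a multiple of $x_1^n$, and $L_2v=0$ then forces $n=1$.
\end{proof}

For $\re\mu>0$ there is thus a unique module map $R(\mu):\cP_\mu\to\cP_{2\kappa-\mu}$ fixing $\Omega$, the \emph{reflection operator}. On each level it is a rational matrix function with no poles in $\re\mu>0$. The form
\[
S_\mu(u',u)=(u',R(\mu)u)
\]
is the Shapovalov form of $\cP_\mu$. It is symmetric, and $S_\mu(L_{-n}u',u)=S_\mu(u',L_nu)$. We shall study the numbers
\[
r_n(\mu)=S_\mu(x_n,x_n)/n\qquad(n\geq1).
\]

\begin{proposition}\label{contr}
If $\re\mu\geq\kappa$, then $\|R(\mu)\|\leq1$. In particular, $|r_n(\mu)|\leq1$.
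\end{proposition}
\begin{proof}
On the line $\re\mu=\kappa$ both modules are unitary, so $R(\mu)$ is unitary. A rational function bounded on a line is bounded at infinity. Now apply the maximum principle on each level.
\end{proof}

M\"obius invariance improves this bound. For a complex measure $m$ with compact support in the open unit disc, set
\[
m_k=\int w^k\,dm(w),\qquad\Phi(m)=\exp\Big(\sum_{k>0}\frac{m_kx_k}k\Big).
\]
Then $\|\Phi(m)\|^2=\exp\sum_{k>0}|m_k|^2/k$. If $m$ has total mass $m_0=\mu$, then
\begin{equation}\label{flow}
L^\mu_{-1}\Phi(m)=\sum_{k>0}m_{k-1}x_k\,\Phi(m),\qquad
L^\mu_1\Phi(m)=\Big((2\kappa-\mu)m_1+\sum_{k>0}m_{k+1}x_k\Big)\Phi(m).
\end{equation}

\begin{lemma}\label{mob}
Let $y=\re\mu-\kappa\geq0$ and $0<z<1$. Put $\ell=-\log(1-z^2)$ and $\lambda(m)=\sum_{k>0}m_kz^k/k$. If $m$ and $m'$ have total mass $\mu$, then
\[
|S_\mu(\Phi(m'),\Phi(m))|\leq\|\Phi(m')\|\,\|\Phi(m)\|\,
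e^{2y(\kappa+y)\ell-2y\,\re(\lambda(m)+\lambda(m'))}.
\]
\end{lemma}
\begin{proof}
Let $\chi_t(w)=\partial_t\log(\cosh t+w\sinh t)$, which is the flow of the vector field $(1-w^2)\partial_w$. By (\ref{flow}), the vector
\[
u_t=\exp\Big(-(2\kappa-\mu)\int\log(\cosh t+w\sinh t)\,dm(w)\Big)\,\Phi(\chi_{t*}m)
\]
satisfies $\dot u_t=(L_{-1}-L_1)u_t$. Its components decay exponentially with the level. Define $u_t'$ from $m'$ in the same way. Since $L_{-1}-L_1$ is skew for $S_\mu$, the number $S_\mu(u'_t,u_t)$ does not depend on $t$. By Proposition \ref{contr}, its modulus is at most $\|u_t'\|\|u_t\|$.

Take $\tanh t=-z$. The last integral then equals $\mu\ell/2-\lambda(m)$. Moreover,
\[
1-\chi_t(w)\overline{\chi_t(w')}=\frac{(1-z^2)(1-w\bar w')}{(1-zw)(1-z\bar w')}.
\]
Integrating the logarithm of this identity against $m\otimes\bar m$ gives
\[
\|\Phi(\chi_{t*}m)\|^2=\|\Phi(m)\|^2e^{|\mu|^2\ell-2\re(\bar\mu\lambda(m))}.
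\]
Hence $\|u_t\|=\|\Phi(m)\|e^{y(\kappa+y)\ell-2y\re\lambda(m)}$, and likewise for $u_t'$.
\end{proof}

Fix the following solution of $\Delta(\beta)=1$:
\[
\beta=\kappa+i\sqrt{2-\kappa^2}\quad\text{if }\kappa^2<2,\qquad
\beta=\kappa-\sqrt{\kappa^2-2}\quad\text{if }\kappa^2\geq2.
\]
The screening current is the vertex operator
\[
Y(z)=\sum_{k\in\ZZ}Y_kz^k=\exp\Big(\beta\sum_{k>0}\frac{x_kz^k}k\Big)\exp\Big(\beta\sum_{k>0}\frac{x_k^*z^{-k}}k\Big).
\]
As is well known \cite{FF}, $z^{-\alpha\beta}Y(z)$ is a primary field of weight one from $\cP_\alpha$ to $\cP_{\alpha+\beta}$. In terms of modes,
\begin{equation}\label{screen}
[L_j,Y_k]=(k+\sigma)Y_{k-j},\qquad\sigma=1-\alpha\beta.
\end{equation}
Put $u_k=Y_k\Omega$. Then $Y_kx_n=x_nu_k+\beta u_{k+n}$.

\begin{proposition}\label{decay}
Let $\mu_1=\kappa+\beta/2$ and $\varepsilon_n=\re(1-r_n(\mu_1))\geq0$. There is a $\delta\in(0,1)$ such that
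\begin{equation}\label{eps}
\sum_{n\geq1}n\varepsilon_nt^n=O\big((1-t)^{-2+\delta}\big)\qquad(t\uparrow1).
\end{equation}
On each compact subset of $\{\re\mu>\kappa\}$ one has $|1-r_n(\mu)|^2\leq2\re(1-r_n(\mu))\leq C\varepsilon_n$, with $C$ independent of $n$.
\end{proposition}
\begin{proof}
Take $\alpha=\kappa-\beta/2=2\kappa-\mu_1$, so that $\sigma=0$. Then $Y_0:\cP_\alpha\to\cP_{\mu_1}$ is a module map fixing $\Omega$. By Lemma \ref{cyc}, $R(\mu_1)Y_0=1$, and so
\[
R(\mu_1)x_n=x_n-\beta R(\mu_1)u_n.
\]
Using this twice, together with the symmetry of $R$ and $(x_n,u_n)=\beta$, we find
\[
n(1-r_n(\mu_1))=\beta^2-\beta^2S_{\mu_1}(u_n,u_n).
\]
Now $\sum_{n\geq0} z^{2n}S_{\mu_1}(u_n,u_n)=S_{\mu_1}(\Phi(m),\Phi(m))$, where $m=\alpha\delta_0+\beta\delta_z$. For this measure $\|\Phi(m)\|^2=e^{|\beta|^2\ell}$ and $\lambda(m)=\beta\ell$. Lemma \ref{mob}, with $y=\frac12\re\beta$, bounds the sum by $e^{A\ell}$, where
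\[
A=|\beta|^2+\kappa\,\re\beta-\tfrac32(\re\beta)^2=
\begin{cases}2-\kappa^2/2&\text{if }\kappa^2<2,\\ 1&\text{if }\kappa^2\geq2.\end{cases}
\]
This proves (\ref{eps}). The last claim follows from $|r_n|\leq1$ and from Harnack's inequality for the nonnegative harmonic function $\re(1-r_n)$.
\end{proof}

To reach the weights $0<h<\frac{c-1}{24}$ we must also control $r_n$ in the strip $0<\re\mu<\kappa$, where $R$ is not a contraction. It will be enough to do this when $\kappa^2<2$. In that case $\re\beta=\kappa$ and $|\beta|^2=2$.

\begin{lemma}\label{gain}
Let $\kappa^2<2$ and let $K\subset\{\re\alpha>0\}$ be compact. There is a $\delta\in(0,1)$ such that for all $u,u'\in\cP$
\[
|S_{\alpha+\beta}(Y(z)u',Y(z)u)|\leq C(u,u')(1-z)^{-2+\delta}\qquad(\alpha\in K,\ \tfrac12\leq z<1).
\]
If $u=u'=x_n$ and $z\geq e^{-1/(2n)}$, the constant can be taken to be $O(n)$.
\end{lemma}
\begin{proof}
For a finitely supported sequence $(\varphi_k)$ we have
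\[
Y(z)\exp\Big(\sum\varphi_kx_k/k\Big)=\exp\Big(\beta\sum\varphi_kz^{-k}/k\Big)\Phi(m),
\]
where $m$ is a measure with $m_0=\alpha+\beta$ and $m_k=\varphi_k+\beta z^k$ for $k>0$. Suppose that $\sum(|\varphi_k|^2+|\varphi_k|z^{-k})/k$ stays bounded. Then the scalar factor is bounded, $\|\Phi(m)\|=O(e^\ell)$, and $\lambda(m)=\beta\ell+O(1)$. So the form $S_{\alpha+\beta}$ of two such vectors is $O(e^{2\ell})$ by Proposition \ref{contr}. By Lemma \ref{mob} it is also $O(e^{(2-2y(\kappa-y))\ell})$, where $y=\re\alpha$.

The second bound is a gain for $\alpha$ in a small disc around $\kappa/2$. The form is holomorphic in $\alpha$, so (\ref{two}) gives a gain on $K$. Cauchy's estimates in the $\varphi_k$ now prove the first claim. For the second, use $e^{sx_n}$ with $|s|\leq n^{-1/2}$.
\end{proof}

\begin{proposition}\label{log}
Let $\kappa^2<2$. Then $r_n(\alpha)=O(\log(n+1))$, uniformly on compact subsets of $\{\re\alpha>0\}$.
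\end{proposition}
\begin{proof}
Let $D$ be this half-plane with the discrete set $\{\sigma\in\ZZ\}$ removed. All estimates below are locally uniform in $\alpha\in D$. Write $S=S_{\alpha+\beta}$, and put
\[
Q=\sum_k\frac{Y_k}{k+\sigma},\qquad Q_z=z^NQ,\qquad B_z(u',u)=S(Q_zu',Q_zu).
\]
If $u$ and $u'$ have levels $j$ and $j'$, then
\[
B_z(u',u)=\sum_{k\geq0}\frac{S(Y_{k-j'}u',Y_{k-j}u)\,z^{2k}}{(k-j'+\sigma)(k-j+\sigma)}.
\]
Without the denominators, this series is $O((1-z)^{-2+\delta})$ by Lemma \ref{gain}. Each factor in the denominator amounts to one integration in $z$. Hence $B=\lim_{z\uparrow1}B_z$ exists, and $S(Q_zu',z^NY(1)u)=O((1-z)^{-1+\delta})$.

By (\ref{screen}), $[L_j,Q]=Y(1)$ for every $j$. So $Q$ commutes with $K_j=L_j-L_0$, and
\begin{align*}
B_z(K_{-j}u',u)-B_z(u',K_ju)&=(z^j-z^{-j})\,S(Q_zu',L_jQ_zu)\\
&=(z^{2j}-1)\big(B_z(u',L_ju)+S(Q_zu',z^NY(1)u)\big).
\end{align*}
The right side tends to zero as $z\uparrow1$. By Lemma \ref{unique}, $B=b(\alpha)S_\alpha$, where $b(\alpha)=B(\Omega,\Omega)$ is holomorphic on $D$. This function is not identically zero, since the term $k=0$ gives it a double pole at $\alpha=1/\beta$.

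It remains to bound $B(x_n,x_n)$. This number is the limit as $s\downarrow0$ of
\[
\varphi(s)=\sum_{k\geq-n}\frac{t_k\,e^{-(k+\sigma)s}}{(k+\sigma)^2},\qquad t_k=S(Y_kx_n,Y_kx_n).
\]
Lemma \ref{gain} gives $\varphi''(s)=O(ns^{-2+\delta})$ for $s\leq1/n$. On the other hand, $\|u_k\|^2=k+1$ and $x_n^*u_k=\beta u_{k-n}$. Therefore $|t_k|\leq\|Y_kx_n\|^2=O(n(1+|k|))$, and
\[
|\varphi(\tfrac1n)|+\tfrac1n|\varphi'(\tfrac1n)|=O(n\log(n+1)).
\]
Taylor's formula
\[
\varphi(0+)=\varphi(\tfrac1n)-\tfrac1n\varphi'(\tfrac1n)+\int_0^{1/n}s\varphi''(s)\,ds
\]
now yields $b(\alpha)r_n(\alpha)=O(\log(n+1))$. This proves the claim outside a discrete subset of the half-plane. The maximum principle for $r_n$ removes the exceptions.
\end{proof}

\begin{corollary}\label{sum}
Let $\kappa^2<2$. For every compact $K\subset\{\re\mu>0\}$ we have $\sum_n\frac1n\sup_K|r_n-1|<\infty$.
\end{corollary}
\begin{proof}
By (\ref{two}) and Propositions \ref{decay} and \ref{log}, $\sup_K|r_n-1|\leq C\varepsilon_n^{\vartheta/2}\log(n+1)$. By (\ref{eps}), the mean of $\varepsilon_n$ over $2^j\leq n<2^{j+1}$ is $O(2^{-j\delta})$. Now apply Jensen's inequality on each of these blocks.
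\end{proof}

\section{Dependence of expectations on the highest weight}

The derivative of the highest weight state with respect to $h$ will be expressed by vectors $d_n$ of level $n\geq1$ which satisfy
\begin{equation}\label{rec}
L_kd_n=(n-k)d_{n-k}\quad(0<k<n),\qquad L_nd_n=\Psi.
\end{equation}
In an irreducible module, (\ref{rec}) has at most one solution. Suppose that $(d_n)$ solves it in a unitary module, and tensor this module with another unitary module having highest weight vector $\Psi'$. Then the projections of the vectors $d_n\otimes\Psi'$ onto the submodule generated by $\Psi\otimes\Psi'$ again solve (\ref{rec}).

\begin{proposition}\label{fisher}
For $c>1$ and $h>0$, the system (\ref{rec}) has a solution in $V_{c,h}$. The sum $\sum_n\|d_n\|^2$ is locally bounded as a function of $h\in(0,\infty)$.
\end{proposition}
\begin{proof}
By the preceding remark, applied to $V_{2,h}\otimes V_{c-2,0}$ when $c\geq25$, we may assume $\kappa^2<2$. Write $h=\Delta(\kappa+y)=\frac12(\kappa^2-y^2)$, where $y$ is either imaginary or in $(-\kappa,\kappa)$. In $\cP_{\kappa\pm y}$ we have $L_kx_n=nx_{n-k}$ for $0<k<n$, and $L_nx_n=n(\kappa n\mp y)\Omega$. Therefore
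\[
d_n=\frac{R(\kappa-y)x_n-x_n}{2yn}\in\cP_{\kappa+y}
\]
solves (\ref{rec}). The singularity at $y=0$ is removable, because $R(\kappa)=1$.

As (\ref{rec}) has real coefficients, the image of $d_n$ in $V_{c,h}$ is a real combination of monomials $L_{-n_1}\cdots L_{-n_k}\Psi$. Using $R(\kappa+y)R(\kappa-y)=1$, we get
\[
\|d_n\|^2=S_{\kappa+y}(d_n,d_n)=\frac{r_n(\kappa+y)+r_n(\kappa-y)-2}{4y^2n}.
\]
The right side is holomorphic in $|\re y|<\kappa$. So the claim follows from Corollary \ref{sum}, together with the maximum principle near $y=0$.
\end{proof}

The next proof uses the multiplicativity of expectation values under tensor products, as in \cite[Section 4]{W2}.

\begin{lemma}\label{deriv}
Let $c>1$ and $I\Subset S^1$. There are numbers $a_n$ with $|a_n|\leq1$, depending only on $I$, with the following property. If $f_1,\dots,f_k$ are real and supported in $I$, and $A_h=e^{iT_{c,h}(f_1)}\cdots e^{iT_{c,h}(f_k)}$, then for $h>0$
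\[
\frac d{dh}\langle\Psi,A_h\Psi\rangle=\langle\eta_h,A_h\Psi\rangle+\langle\Psi,A_h\eta_h\rangle,\qquad\eta_h=\sum_na_nd_n.
\]
\end{lemma}
\begin{proof}
Choose a smooth real $g$ with $g'=1-2\pi\phi$, where $\phi\geq0$ has integral $1$ and vanishes on $I$. Put $a_n=-in\hat g_{-n}$, so that $|a_n|\leq1$.

Consider first the realization $\tilde L^{\alpha,0}$ on $\cP$, with $\alpha$ real. It has central charge $1$ and weight $h'=\alpha^2/2$. Let $A'_{h'}$ be the corresponding product of exponentials. By \cite[Section 4]{W2},
\[
A'_{h'}=e^{i\alpha J(g)}A'_0e^{-i\alpha J(g)}.
\]
At $\alpha=1$, the vectors $d_n'=J_{-n}\Omega/n$ solve (\ref{rec}), and $-iJ(g)\Omega=\sum a_nd'_n$. Differentiating in $\alpha$ gives the asserted formula for this module at $h'=\frac12$.

The unitary $A'=A'_{1/2}$ implements an affine symplectic transformation of the current. Thus $A'\Omega$ is a Gaussian vector, and its vacuum component $\langle\Omega,A'\Omega\rangle$ is not zero; see \cite[Section 5]{Segal}.

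Now pass to the tensor product of the two modules. The expectation value in $\Psi\otimes\Omega$ depends only on the total weight. So for small $s$
\[
\langle\Psi,A_{h+s}\Psi\rangle\langle\Omega,A'\Omega\rangle=\langle\Psi,A_h\Psi\rangle\langle\Omega,A'_{1/2+s}\Omega\rangle.
\]
The vectors $d_n\otimes\Omega$ and $\Psi\otimes d_n'$ have the same projection onto the submodule generated by $\Psi\otimes\Omega$, since both projections solve (\ref{rec}). Hence
\[
\langle\Psi,A_hd_n\rangle\langle\Omega,A'\Omega\rangle=\langle\Psi,A_h\Psi\rangle\langle\Omega,A'd'_n\rangle,
\]
and the same holds with $d_n$ and $d_n'$ in the first argument. Differentiating in $s$ and dividing by $\langle\Omega,A'\Omega\rangle$ completes the proof.
\end{proof}

\begin{theorem}\label{one}
Let $c>1$, $h,\tilde h>0$ and $p\in S^1$. There is a unitary $\{p\}$-intertwiner $W_p:\cH_{c,h}\to\cH_{c,\tilde h}$, and it is unique up to a phase.
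\end{theorem}
\begin{proof}
Let $\mathfrak A$ be the $C^*$-algebra generated by the unitaries $\bigoplus_{h>0}e^{iT_{c,h}(f)}$, with $f$ supported off $p$. By Lemmas \ref{inter} and \ref{unique}, each summand is an irreducible representation of $\mathfrak A$. So the states $\omega_h$ given by the highest weight vectors are pure.

Finitely many of these $f$ are always supported in a common proper interval. Lemma \ref{deriv} therefore gives, for every $A$ in the $*$-algebra of the generators,
\[
\Big|\frac d{dh}\omega_h(A)\Big|\leq2\|A\|\Big(\sum_n\|d_n\|^2\Big)^{1/2}.
\]
By Proposition \ref{fisher}, $h\mapsto\omega_h$ is norm continuous on $(0,\infty)$. Pure states at distance less than $2$ have equivalent GNS representations \cite{GK}. As $(0,\infty)$ is connected, all summands are equivalent. Uniqueness follows from irreducibility.
\end{proof}

\section{Currents in the vacuum representation}

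Let $\cA(I)$ be the von Neumann algebra generated by the $e^{iT_{c,0}(f)}$ with support in $I$. Let $\cB(I)$ be the one generated on $\cF$ by the Weyl operators $e^{iJ(g)}$ with support in $I$. Both nets have the Reeh--Schlieder property, Haag duality and geometric modular groups \cite{FrG}. The net $\cB$ is strongly additive \cite{BS}.

Let $T$ be the stress-energy field of central charge $1$ on $\cF$. For real $\rho$, smooth on $S^1\setminus F$, and real $f$ supported off $F$, put
\[
T_\rho(f)=T(f)+J(\kappa f'+\rho f)+\int\Big(\kappa\rho f'+\frac{\rho^2+\kappa^2}2f\Big)\frac{d\theta}{2\pi}.
\]
The transformation rules in \cite[Section 3]{W2} give $e^{iJ(g)}T_\rho(f)e^{-iJ(g)}=T_{\rho+g'}(f)$. We note three consequences.
\begin{itemize}
\item[(a)] If $f$ is supported in $I$, then $e^{iT_\rho(f)}\in\cB(I)$, by Haag duality.
\item[(b)] If $\rho$ is smooth on all of $S^1$, then $T_\rho$ is equivalent to $T_{c,h}$, where $h=\frac12(\kappa^2+\hat\rho_0^2)>0$.
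\item[(c)] If $\rho-\tilde\rho$ is bounded and has mean zero, then $T_\rho$ and $T_{\tilde\rho}$ are unitarily equivalent off $F$. Indeed, Weyl operators are defined for all $g\in H^{1/2}$, and in particular for Lipschitz $g$.
\end{itemize}

For $p=e^{i\theta_p}$ let $\rho_p(\theta)=-\kappa\cot\frac{\theta-\theta_p}2$. Then $T_{\rho_p}$ is the field of Buchholz and Schulz-Mirbach \cite{BS}, with the point at infinity placed at $p$. Since $2\kappa\rho_p'=\rho_p^2+\kappa^2$, its scalar term vanishes. So $T_{\rho_p}(f)=T(f)+J(\kappa f'+\rho_pf)$. This expression makes sense for all smooth $f$ with $f(p)=0$. For real $f$ it is essentially self-adjoint on $\cP$, by the usual linear energy bounds. For M\"obius vector fields vanishing at $p$ it equals $T(f)$.

We need the vacuum subrepresentation in explicit form. Let $E_p$ be the substitution $x_n\mapsto x_n+2\kappa\bar p^{\,n}$ on $\cP$. Together with the zero mode $i\kappa$ of $\cP_0$, it shifts the current by
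\[
i\kappa+2i\kappa\sum_{n>0}\bar p^{\,n}e^{in\theta}.
\]
This series solves the same differential equation as $\rho_p$, and its product with a trigonometric polynomial $f$ vanishing at $p$ is $\rho_pf$. Hence, for such $f$,
\[
E_p\Big(\sum\hat f_nL^0_n\Big)E_p^{-1}=T_{\rho_p}(f).
\]
By Lemma \ref{unique}, on the submodule $R(2\kappa)\cP\subset\cP_0$ generated by $\Omega$, the form $\langle E_pu',E_pu\rangle$ is the invariant Hermitian form. We may thus identify this submodule with $V_{c,0}$, and $E_p$ extends from it to an isometry $U_p:\cH_{c,0}\to\cF$. By continuity in $f$ and the core property, $U_p$ intertwines $e^{iT_{c,0}(f)}$ with $e^{iT_{\rho_p}(f)}$ whenever $f$ is real and $f(p)=0$.

For $|z|<1$, define vectors in $\cH_{c,0}$ and a function $G$ by
\[
\xi(z)=\sum_{n>0}\frac{z^n}nR(2\kappa)x_n,\qquad
\xi_p(z)=U_p^*\sum_{n>0}\frac{z^n}nx_n,\qquad
G(z)=\sum_{n>0}r_n(2\kappa)\frac{z^n}n.
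\]
Then $\langle\xi(w),\xi(z)\rangle=G(z\bar w)$. The numbers $r_n(2\kappa)$ are real, so Proposition \ref{decay} gives $0\leq1-r_n(2\kappa)\leq C\varepsilon_n$. Consequently $G(z)=-\log(1-z)+G_1(z)$, where
\begin{equation}\label{G1}
G_1(z)=O(1),\qquad|G_1'(z)|+|G_1''(z)|=O\big((1-|z|)^{-2+\delta}\big).
\end{equation}

\begin{lemma}\label{pair}
In a neighbourhood of the diagonal $z=w$ of the bidisc,
\[
\langle\xi(w),\xi_p(z)\rangle=-\log(1-z\bar w)+2\log(1-p\bar w)+G_1\Big(\frac{(z-p)\bar w}{1-p\bar w}\Big)-G_1(p\bar w).
\]
\end{lemma}
\begin{proof}
We work level by level in $\cP_{2\kappa}$, where $\Phi(m)$ makes sense for point masses located anywhere. Write $S=S_{2\kappa}$ and
\[
\Lambda(z,t)=\frac{\partial}{\partial b}\Big|_{b=0}\Phi\big(b\delta_z+(2\kappa-b)\delta_t\big)=\Phi(2\kappa\delta_t)\sum_{k>0}\frac{z^k-t^k}kx_k.
\]
The adjoint of $E_p$ is multiplication by $\Phi(2\kappa\delta_p)$. So, as a power series in $\bar w$,
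\[
\langle\xi(w),\xi_p(z)\rangle=S\big(\Lambda(\bar w,0),\Lambda(z,p)-\Lambda(0,p)\big).
\]
By (\ref{flow}), $\Lambda(z,p)=e^{pL_{-1}}\Lambda(z-p,0)$ and $e^{pL_1}\Lambda(\bar w,0)=\Lambda(\frac{\bar w}{1-p\bar w},0)$. Thus the first term is $G\big(\frac{(z-p)\bar w}{1-p\bar w}\big)$.

For the second term, let $\Phi_{b,n}$ be the component of level $n$ of $\Phi(b\delta_p+(2\kappa-b)\delta_0)$. By (\ref{Lmu}),
\[
L_k\Phi_{b,n}=p^k\big(n-k+(k-1)\Delta(b)\big)\Phi_{b,n-k}\qquad(0<k\leq n).
\]
Now $\Delta(b)=\Delta(2\kappa-b)$, and $V_{c,0}$ has no singular vectors of positive level. Induction on $n$ therefore gives $R(2\kappa)\Phi_{b,n}=R(2\kappa)\Phi_{2\kappa-b,n}$. Differentiating at $b=0$, we get $R(2\kappa)\Lambda(p,0)=R(2\kappa)\Lambda(0,p)$. So the second term is $-G(p\bar w)$.

This proves the formula for small $z$ and $w$. On the diagonal, the argument $\frac{(z-p)\bar w}{1-p\bar w}$ has modulus $|z|<1$. So the formula extends along the diagonal by analyticity.
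\end{proof}

\begin{proposition}\label{dual}
The isometry $U_p$ is unitary. If $p$ is an endpoint of $I$, then $U_p\cA(I)U_p^*=\cB(I)$. Moreover, as $s\uparrow1$,
\begin{equation}\label{sign}
\xi_p(s\zeta)=\xi(s\zeta)+O(1)\quad(\zeta\in S^1\setminus\{p\}),\qquad\xi_p(sp)=-\xi(sp)+O(1).
\end{equation}
Finally, for $z$ in the disc and outside a fixed neighbourhood of $p$,
\begin{equation}\label{close}
\|\partial_z\xi_p(z)-\partial_z\xi(z)\|\leq C(1-|z|)^{-1+\delta/2}.
\end{equation}
\end{proposition}
\begin{proof}
The projection $U_pU_p^*$ commutes with the M\"obius transformations fixing $p$. These act irreducibly on the one-particle space. So the compression of $U_pU_p^*$ to that space is a scalar $\nu\in[0,1]$, and $\langle\xi_p(w),\xi_p(z)\rangle=-\nu\log(1-z\bar w)$.

Put $\ell=-\log(1-s^2)$. By (\ref{G1}) and Lemma \ref{pair},
\[
\|\xi(s\zeta)\|^2=\ell+O(1),\qquad\langle\xi(s\zeta),\xi_p(s\zeta)\rangle=\pm\ell+O(1),
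\]
where the sign is negative exactly when $\zeta=p$. The Cauchy--Schwarz inequality forces $\nu=1$, and (\ref{sign}) follows. To obtain (\ref{close}), apply $\partial_z\partial_{\bar w}$ at $w=z$ to $\langle\xi_p(w)-\xi(w),\xi_p(z)-\xi(z)\rangle$. The logarithms cancel, and (\ref{G1}) bounds the remaining terms.

Since $\nu=1$, the range of $U_p$ contains $E_px_1$ as well as $\Omega$. Its projection commutes with the operators $T_{\rho_p}(f)$, $f(p)=0$. By Lemma \ref{cyc} and induction on the level, these operators generate $\cP$ from $\Omega$ and $E_px_1$. Hence $U_p$ is unitary.

If $p$ is an endpoint of $I$, then $U_p\cA(I)U_p^*$ is a subalgebra of $\cB(I)$ for which $\Omega$ is cyclic. It is invariant under the dilations of $I$, which form the modular group of $\cB(I)$. By Takesaki's theorem the two algebras are equal.
\end{proof}

We thus have currents $J^p=U_p^*JU_p$ and nets $\cB^p=U_p^*\cB U_p$, all acting on $\cH_{c,0}$. If $p\notin I$, then $\cA(I)\subset\cB^p(I)$. If $p$ divides $I$ into $I_1$ and $I_2$, then strong additivity gives
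\begin{equation}\label{add}
\cB^p(I)=\cA(I_1)\vee\cA(I_2)\subset\cA(I).
\end{equation}
In the rest of this section, $\Omega$ also denotes the vacuum vector of $\cH_{c,0}$.

\begin{proposition}\label{charge}
Let $F=\{p,a,b\}$ consist of three points. Let $\chi$ be real, bounded, and smooth off $F$. Then $T_{\rho_p+\chi}$ and $T_{\rho_p}$ are unitarily equivalent off $F$.
\end{proposition}
\begin{proof}
Let the three arcs be $I_1=(p,a)$, $I_2=(a,b)$ and $I_3=(b,p)$. By (c), it suffices to treat the multiples $t\chi$ of one smooth function $\chi$ which has mean $1$ and compact support in $I_3$.

Let $\cA^0$ be the $*$-algebra generated by $\cA(I_3)=\cB^p(I_3)$ and by the algebras $\cA(K)$ with $\overline K\subset I_1\cup I_2$. It is irreducible by Lemma \ref{four}. Let $\alpha_t$ shift $J^p$ by $t\chi$ on $\cB^p(I_3)$ and fix the other generators. On any finitely generated part of $\cA^0$ it is implemented by $e^{itJ^p(g)}$, where $g'=\chi-2\pi\phi$ and $\phi$ is a bump of integral $1$ in $I_1$, close enough to $p$. So $\alpha_t$ is a group of isometric automorphisms of $\cA^0$. We claim that there is a vector $\eta$ such that
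\begin{equation}\label{eta}
\frac d{dt}\Big|_{t=0}\langle\Omega,\alpha_t(A)\Omega\rangle=\langle\eta,A\Omega\rangle+\langle\Omega,A\eta\rangle\qquad(A\in\cA^0).
\end{equation}
Granting this, the pure states $\langle\Omega,\alpha_t(\cdot)\Omega\rangle$ depend norm continuously on $t$. As in Theorem \ref{one}, every $\alpha_t$ is then unitarily implemented, which is what we need.

Fix a bump function $\phi$ of integral $1$. For $\zeta\in F$ and small $\tau>0$, let $k_\zeta$ be a real smooth function with
\[
k_\zeta'(\theta)=2\pi\tau^{-1}\phi\big((\theta-\theta_\zeta)/\tau\big)-1.
\]
With $\check\phi(t)=\int\phi(\theta)e^{it\theta}d\theta$, we have $J(k_\zeta)\Omega=-\sum\check\phi(n\tau)\zeta^nx_n/n$. The sum $\sum|\check\phi(n\tau)-(1-\tau)^n|^2/n$ is bounded in $\tau$. Put $\eta_\zeta=\xi((1-\tau)\zeta)$. Then (\ref{sign}) gives, for $q,\zeta\in F$,
\[
J^q(k_\zeta)\Omega=\begin{cases}-\eta_\zeta+O(1)&\text{if }q\neq\zeta,\\ \phantom{-}\eta_\zeta+O(1)&\text{if }q=\zeta.\end{cases}
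\]
Choose $g_0$ with $g_0'=\chi-1$, and set
\[
X_\tau=J^p(g_0-k_p)+\tfrac12\big(J^p(k_p-k_a)+J^p(k_p-k_b)-J^a(k_a-k_b)\big).
\]
The divergent parts cancel:
\[
X_\tau\Omega=-\eta_p+\tfrac12\big((\eta_p+\eta_a)+(\eta_p+\eta_b)-(\eta_a+\eta_b)\big)+O(1)=O(1).
\]
Let $\eta$ be a weak cluster point of $-iX_\tau\Omega$ as $\tau\downarrow0$.

Consider $A=A_1A_2A_3$ with $A_j\in\cA(K_j)$ and $\overline{K_j}\subset I_j$. For small $\tau$, the first term of $X_\tau$ generates $\alpha_t$ on $A$. The other three terms commute with $A$, because their test functions are constant on each $K_j$. This proves (\ref{eta}) for such $A$. For fixed $A_1$ and $A_2$, both sides of (\ref{eta}) are normal functionals of $A_3\in\cA(I_3)$. So (\ref{eta}) holds on all of $\cA^0$.
\end{proof}

Next we glue two of the currents together.

\begin{proposition}\label{glue}
Let $a$ and $b$ divide $S^1$ into open intervals $I\ni p$ and $I'\ni q$. One can identify $\cH_{c,0}$ with $\cF\otimes\cK$, for an infinite-dimensional space $\cK$ carrying a self-adjoint operator $Z$, in such a way that
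\[
J(g)\otimes1+\hat g_0\,1\otimes Z=\begin{cases}J^p(g)&\text{if }{\rm supp}\,g\subset I,\\ J^q(g)&\text{if }{\rm supp}\,g\subset I'.\end{cases}
\]
\end{proposition}
\begin{proof}
By (\ref{add}), $\cB^p(I)$ and $\cB^q(I')$ commute. For real $g$ vanishing near $a$ and $b$, set $\bJ(g)=J^p(1_Ig)+J^q(1_{I'}g)$. The unitaries $e^{i\bJ(g)}$ satisfy the Weyl relations, and $\Omega$ is cyclic for them. We first extend $\bJ$ to all smooth $g$.

Put $D=\xi_q-\xi_p$. For every smooth $g$,
\[
J^q(g)\Omega-J^p(g)\Omega=-\lim_{s\uparrow1}\int g'(\theta)D(se^{i\theta})\frac{d\theta}{2\pi}.
\]
By (\ref{close}), $\|\partial_zD(z)\|=O((1-|z|)^{-1+\delta/2})$ away from $p$ and $q$. In particular, $D$ extends continuously to the circle near $a$ and $b$.

Choose logarithmic cutoffs $\psi_k$. Thus $\psi_k$ vanishes near $a$ and $b$, equals $1$ outside shrinking neighbourhoods of these points, is monotone on each side of them, and tends to $1$ in $H^{1/2}$. Near $a$ and $b$, the measures $(1_{I'}\psi_kg)'$ converge weakly to $(1_{I'}g)'$. Hence
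\begin{equation}\label{lim}
\lim_k\bJ(\psi_kg)\Omega=J^p(g)\Omega+\lim_{s\uparrow1}\int_{I'}g(\theta)\,\partial_\theta D(se^{i\theta})\frac{d\theta}{2\pi}
\end{equation}
in norm, and the limit depends continuously on $g\in C^\infty(S^1)$. We have $\|(e^{i\bJ(g)}-1)\Omega\|\leq\|\bJ(g)\Omega\|$, and the symplectic form is continuous on $H^{1/2}$. So by the Weyl relations and cyclicity, $e^{i\bJ(\psi_kg)}$ converges strongly. The limits $e^{i\bJ(g)}$ form a strongly continuous representation of the Weyl relations over $C^\infty(S^1,\RR)$, and $\bJ(g)\Omega$ is given by (\ref{lim}). The operator $Z=\bJ(1)$ commutes with this representation.

For the annihilation mode $\bJ_n$, $n>0$, take $g=e^{in\theta}$ in (\ref{lim}). The first term vanishes. In the second, Cauchy's theorem replaces the arc by the radii ending at $a$ and $b$. Thus
\[
\|\bJ_n\Omega\|\leq C\int_0^1s^n(1-s)^{-1+\delta/2}ds=O(n^{-\delta/2}),\qquad\sum_{n>0}\frac{\|\bJ_n\Omega\|^2}n<\infty.
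\]
A regular representation of the canonical commutation relations generated by a vector of finite mean particle number is a multiple of the Fock representation \cite[Theorem 5.2.14]{BR}. We apply this to the nonzero modes of $\bJ$ and the vectors $e^{itZ}\Omega$. These vectors together generate $\cH_{c,0}$, so we obtain the stated factorization.

Finally, the proof of Proposition \ref{charge} gives unitaries $v_t$ which commute with $\cA(I')$ and shift $J^p$ on $I$ by $t\chi$, where $\chi$ has mean $1$ and support in $I$. Passing to the limit in $k$, we get $v_tZv_t^*=Z+t$. Hence $\cK$ is infinite-dimensional.
\end{proof}

\section{Proof of the classification}

\begin{proposition}\label{mult}
Let $c>1$ and $h>0$. If $|F|=3$, then off $F$ the field $T_{c,h}$ is equivalent to an infinite multiple of $T_{c,0}$. If $|F|=5$, then off $F$ the field $T_{c,0}$ is equivalent to an infinite multiple of itself.
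\end{proposition}
\begin{proof}
Keep the notation of Proposition \ref{glue}. Let $F\supset\{a,b\}$, and let $\rho$ be real and smooth off $F$. Let $\mathbf T_\rho$ be the field on $S^1\setminus F$ which equals $U_p^*T_\rho U_p$ on $I$ and $U_q^*T_\rho U_q$ on $I'$. Shifting the current by a constant is a normal automorphism of $\cB(I)$ and of $\cB(I')$. So by (a) and Proposition \ref{glue}, $\mathbf T_\rho$ is the direct integral of the fields $T_{\rho+t}$ over the spectral decomposition of $Z$.

A direct integral of representations that are all equivalent to a fixed one is a multiple of it \cite[8.1.7]{Dix}. This applies here, since countably many test functions suffice. In both cases below the multiplicity is $\dim\cK=\infty$.

First let $F=\{p,a,b\}$. Choose $\tilde\rho$ smooth on $S^1$ and equal to $\rho_q$ on $I$. Let $\rho=\rho_p$ on $I$ and $\rho=\tilde\rho$ on $I'$. On $I\setminus\{p\}$ we have
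\[
U_p^*T_{\rho_p}U_p=T_{c,0}=U_q^*T_{\rho_q}U_q=U_q^*T_{\tilde\rho}U_q.
\]
Thus $\mathbf T_\rho=U_q^*T_{\tilde\rho}U_q$ off $F$. By (b) and Theorem \ref{one}, this field is equivalent to $T_{c,h}$ off $F$. On the other hand, $\rho+t-\rho_p$ is bounded. By Proposition \ref{charge}, every $T_{\rho+t}$ is then equivalent to $T_{c,0}$ off $F$. This proves the first claim.

Now let $F=\{p,p',a,q,b\}$, in cyclic order. Let $\rho=\rho_p$ on $I$ and $\rho=\rho_q$ on $I'$, so that $\mathbf T_\rho=T_{c,0}$ off $F$. Let $K=(p',a)$, and let $\chi$ be smooth, of mean $1$, and supported in $K$. Proposition \ref{charge}, applied to $\{p,p',a\}$, gives a unitary on $\cF$ carrying $T_{\rho_p}$ to $T_{\rho_p+t\chi}$. The two fields agree on the two arcs adjacent to $p$. So by (\ref{add}), this unitary commutes with $\cB(S^1\setminus\overline K)$. In view of (a), it also carries $T_\rho$ to $T_{\rho+t\chi}$ off $F$. By (c), every $T_{\rho+t}$ is therefore equivalent to $T_\rho$. Hence $T_{c,0}$ is an infinite multiple of $T_\rho$, and the second claim follows.
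\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $(c,h)$ and $(\tilde c,\tilde h)$ be admissible pairs, and let $F\subset S^1$ be finite and nonempty. The restrictions of $U_{c,h}$ and $U_{\tilde c,\tilde h}$ to $G_F$ are unitarily equivalent if and only if $c=\tilde c$ and at least one of the following holds:
\begin{itemize}
\item[i)] $h=\tilde h$;
\item[ii)] $c>1$ and $h,\tilde h>0$;
\item[iii)] $c>1$ and $|F|\geq5$.
\end{itemize}
The restriction of $U_{c,h}$ to $G_F$ is irreducible if and only if $c\leq1$, or $|F|=1$, or $h=0$ and $|F|\leq3$.
\end{theorem}
\begin{proof}
The condition $c=\tilde c$ is necessary by Lemma \ref{inter}. For $c\leq1$, it is proved in \cite[Proposition 4.2]{W1} that the restrictions are irreducible and determine $h$. So let $c>1$.

Positive weights give equivalent restrictions by Theorem \ref{one}. It remains to compare $h>0$ with the vacuum. If $|F|\geq5$, the two parts of Proposition \ref{mult} show that the restrictions are equivalent. An equivalence for $|F|\leq4$ would give one for a set of exactly four points. For such a set, the commutant is abelian in the vacuum by Lemma \ref{four}. For $h>0$ it contains $B(\cK)$, by Proposition \ref{mult}. So no such equivalence exists.

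Irreducibility in the listed cases is given by Lemmas \ref{unique} and \ref{four}. For $h=0$ and $F=\{p,a,q,b\}$, the spectral projections of $Z$ lie in the commutant, by (\ref{add}). So the restriction is reducible whenever $|F|\geq4$.

Finally, let $h>0$ and $p\neq q$. Choose a positive $\tilde h\neq h$, and take $W_p$ and $W_q$ from Theorem \ref{one}. Then $W_q^*W_p$ commutes with $U_{c,h}(G_{\{p,q\}})$. If it were a scalar, then by a partition of unity $W_p$ would intertwine all $T(f)$, forcing $h=\tilde h$. So the restriction is reducible whenever $|F|\geq2$.
\end{proof}

\begin{corollary}
Let $c>1$. Every sector of the Virasoro net with $h>0$ has infinite statistical dimension. The dual net of the restriction of the Virasoro net to the real line is the U(1) current net.
\end{corollary}
\begin{proof}
For a covariant sector of finite dimension, local and global intertwiners coincide \cite[Theorem 2.3]{GL}. In an irreducible such sector, the algebras of two complementary intervals therefore have trivial joint commutant. For $h>0$ this contradicts the reducibility in Theorem \ref{main} for $|F|=2$.

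Now let $p$ be the point at infinity, and let $I$ be a bounded interval. By (\ref{add}), the algebras of the two half-lines complementary to $I$ generate $\cB^p(S^1\setminus\overline I)$. By Haag duality, the commutant of this algebra is $\cB^p(I)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMOS} H. Awata, Y. Matsuo, S. Odake and J. Shiraishi: Collective field theory, Calogero--Sutherland model and generalized matrix models. {\it Phys. Lett. B} {\bf 347} (1995), 49--55.

\bibitem{BR} O. Bratteli and D. W. Robinson: {\it Operator Algebras and Quantum Statistical Mechanics 2.} Second edition, Springer, 1997.

\bibitem{BS} D. Buchholz and H. Schulz-Mirbach: Haag duality in conformal quantum field theory. {\it Rev. Math. Phys.} {\bf 2} (1990), 105--125.

\bibitem{Carpi} S. Carpi: On the representation theory of Virasoro nets. {\it Commun. Math. Phys.} {\bf 244} (2004), 261--284.

\bibitem{Dix} J. Dixmier: {\it $C^*$-algebras.} North-Holland, 1977.

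\bibitem{FF} B. L. Feigin and D. B. Fuchs: Representations of the Virasoro algebra. In {\it Representation of Lie Groups and Related Topics}, Gordon and Breach, 1990, 465--554.

\bibitem{FrG} F. Gabbiani and J. Fr\"ohlich: Operator algebras and conformal field theory. {\it Commun. Math. Phys.} {\bf 155} (1993), 569--640.

\bibitem{GK} J. G. Glimm and R. V. Kadison: Unitary operators in $C^*$-algebras. {\it Pacific J. Math.} {\bf 10} (1960), 547--556.

\bibitem{GL} D. Guido and R. Longo: The conformal spin and statistics theorem. {\it Commun. Math. Phys.} {\bf 181} (1996), 11--35.

\bibitem{Rehren} K.-H. Rehren: A new view of the Virasoro algebra. {\it Lett. Math. Phys.} {\bf 30} (1994), 125--130.

\bibitem{Segal} G. Segal: Unitary representations of some infinite dimensional groups. {\it Commun. Math. Phys.} {\bf 80} (1981), 301--342.

\bibitem{T1} Y. Tanimoto: Representation theory of the stabilizer subgroup of the point at infinity in ${\rm Diff}(S^1)$. arXiv:0905.0875.

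\bibitem{T2} Y. Tanimoto: Ground state representations of some non-rational conformal nets. arXiv:1807.11723.

\bibitem{Teschner} J. Teschner: Liouville theory revisited. {\it Class. Quantum Grav.} {\bf 18} (2001), R153--R222.

\bibitem{W1} M. Weiner: Restricting positive energy representations of $\diff$ to the stabilizer of $n$ points. {\it Commun. Math. Phys.} {\bf 277} (2008), 555--571. arXiv:math/0702704.

\bibitem{W2} M. Weiner: Local equivalence of representations of $\diff$ corresponding to different highest weights. {\it Commun. Math. Phys.} {\bf 352} (2017), 759--772.

\bibitem{ZZ} A. B. Zamolodchikov and Al. B. Zamolodchikov: Conformal bootstrap in Liouville field theory. {\it Nucl. Phys. B} {\bf 477} (1996), 577--605.

\end{thebibliography}
\end{document}
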